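\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathsf g}
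\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Matrix-valued orthogonal polynomials for the Aztec diamond with arbitrary doubly periodic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and Piorkowski expressed the matrix-valued orthogonal polynomials (equivalently, the Wiener--Hopf factors) of the $2\times2$-periodic Aztec diamond through Jacobi theta functions when the spectral curve has genus one. We prove such a formula for all periods $k\times\ell$ and all positive weights, with explicit normalizing constants and with no assumption on the spectral curve. From it we derive strong asymptotics, limiting zero distributions, and exact formulas for the polynomials of every lower degree.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The large-scale behavior of a dimer model with doubly periodic weights is encoded in an algebraic curve. By the work of Kenyon, Okounkov and Sheffield \cite{KO06,KOS06}, this spectral curve is a Harnack curve whose bounded ovals correspond to the smooth phases. For the Aztec diamond the curve is already visible at finite size. The correlation kernel is a double contour integral built from matrix-valued orthogonal polynomials (MVOPs) \cite{DK21}, or from a Wiener--Hopf factorization of their weight matrix \cite{BD19}. The factorization is produced by a nonlinear recursion, the domino shuffle \cite{CD23}, which closes up for special weights \cite{B21,BD23}.

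Kuijlaars and Piorkowski \cite{KP25} showed that the two descriptions carry the same information. Their main result, \cite[Theorem 2.6]{KP25}, concerns $2\times2$-periodic weights with a spectral curve of genus one. It expresses the MVOPs through Jacobi theta functions, up to a constant triangular matrix. They expected an analog for higher periods.

For general periods $k\times\ell$ the closest work is that of Berggren and Borodin \cite{BB23}, who describe the eigenvectors along the recursion by Riemann theta functions. They assume, among other things, that the curve has the maximal genus $(k-1)(\ell-1)$ and that its $2(k+\ell)$ points at infinity are distinct. For such weights the general shape of our formula can be recognized in their work. They also ask whether the Wiener--Hopf factorization can be used to find the asymptotics of the MVOPs. Boutillier and de Tili\`ere \cite{BdT24} avoid the factorization and invert the Kasteleyn matrix for the weights of Fock \cite{F15,BCdT23}, non-generic ones included; see \cite{BBG26} for other domains. A genus one factorization for a free-fermion chain appears in \cite{JGA26}.

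In the present paper we determine the MVOPs for \emph{all} periods and \emph{all} positive weights, see Theorem \ref{thm:main}. The curve may be singular, its points at infinity may coincide, and the size of the diamond need not be a multiple of $\ell$. The normalizing matrices, and the inverses of the theta matrices, are computed as well. We then treat all lower degrees in Theorem \ref{thm:lower}. In Theorem \ref{thm:asymp} we answer the question of Berggren and Borodin for the polynomial that enters the correlation kernel.

Factoring matrices by means of Baker--Akhiezer functions is a classical idea \cite{vMM79,RS81}. The difficulty is to control the eigenvector on a singular curve. We do this by a direct argument that treats all positive weights alike. The transfer matrices cannot increase the total angle through which a sequence of complex numbers turns, so they preserve this angle for an eigenvector. This is a form of cyclic variation diminution \cite{MSW59}. Total positivity also underlies the proof of the Harnack property in \cite{KOS06}, and the orientation property that we obtain is akin to the one behind T-graphs \cite{KS04}.

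\subsection{The weighted Aztec diamond}

Fix $k\ge2$ and $\ell,N\ge1$. A dimer configuration of the Aztec diamond of size $kN$ has probability proportional to the product of its edge weights. In the notation of \cite{BB23,KP25}, the four edges of the cell $(j,i)$ have weights $\alpha_{j,i}$, $\beta_{j,i}$, $\gamma_{j,i}$ and $1$. Our only assumption is that these numbers are positive, $k$-periodic in $j$ and $\ell$-periodic in $i$. We put $\alpha_i^v=\prod_{j=1}^k\alpha_{j,i}$ and $\alpha_j^h=\prod_{i=1}^\ell\alpha_{j,i}$, and likewise for $\beta$ and $\gamma$.

Let $S=S(z)$ be the $k\times k$ matrix with ones on the subdiagonal, $z^{-1}$ in the upper right corner, and zeros elsewhere. With $\vec\alpha_i=(\alpha_{1,i},\dots,\alpha_{k,i})$ and so on, the transfer matrices are
\[
\phi_{2i-1}=\diag(\vec\gamma_i)+S\diag(\vec\alpha_i),\qquad
\phi_{2i}=\big(I_k-S\diag(\vec\beta_i)\big)^{-1},\qquad i\in\Z .
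\]
The product over one period and the weight matrix are
\[
\Phi=\phi_1\cdots\phi_{2\ell},\qquad W=\phi_1\cdots\phi_{2kN}.
\]
Let $\Gamma$ be a positively oriented simple closed contour around all $\beta_i^v$. The MVOPs $P_n$ and $\wh P_n$ are the monic matrix polynomials of degree $n$ with
\begin{equation}\label{ortho}
\oint_\Gamma P_n(z)W(z)z^j\,dz=\oint_\Gamma W(z)\wh P_n(z)z^j\,dz=0,\qquad 0\le j<n .
\end{equation}
If the numbers $(-1)^k\alpha_i^v/\gamma_i^v$ lie outside $\Gamma$, then
\[
W=P_N^{-1}\cdot(P_NW)=(W\wh P_N)\cdot\wh P_N^{-1}
\]
are the two Wiener--Hopf factorizations of $W$, and the correlation kernel is expressed through $P_N^{-1}(s)P_N(z)$, see \cite[Section 2]{KP25}. We do not need this separation condition.

\subsection{Overview of the rest of the paper}
\begin{itemize}
\item Section \ref{sec:results} states the results.
\item Section \ref{sec:curve} establishes the properties of the spectral curve and of the eigenvector of $\Phi$.
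\item Section \ref{sec:main} defines the theta matrices and proves the formula in degree $N$.
\item Section \ref{sec:rest} deals with the lower degrees and with the asymptotics.
\end{itemize}

\section{Statement of results}\label{sec:results}

\subsection{The spectral curve}

\begin{proposition}\label{prop:curve}
For all positive weights the following hold.
\begin{enumerate}
\item[\rm(a)] The polynomial $\det(\lambda I_k-\Phi(z))$ is irreducible over $\C(z)$. Let $\cR$ be its compact Riemann surface and $\g\ge0$ the genus of $\cR$. The real part of $\cR$ consists of $\g$ bounded ovals and one unbounded oval. The latter contains all zeros and poles of $z$ and $\lambda$.
\item[\rm(b)] There are finite unions of closed intervals $\Delta_r\subset(-1)^r[0,\infty]$, $1\le r<k$, such that $\cR$ consists of $k$ sheets, with sheets $r$ and $r+1$ glued crosswise along $\Delta_r$. Let $z^{(r)}$ be the point over $z$ on sheet $r$. Then $|\lambda(z^{(r)})|\ge|\lambda(z^{(r+1)})|$ for $z\in\C\cup\{\infty\}$, with equality precisely on $\Delta_r$.
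\item[\rm(c)] Each of the following values of $(z,\lambda)$ is taken at exactly one point of $\cR$:
\begin{align*}
p_i&=(\beta_i^v,\infty), & q_i&=\big((-1)^k\alpha_i^v/\gamma_i^v,\,0\big),\\
\infty_j&=(\infty,\gamma_j^h), & 0_j&=\big(0,\,(-1)^\ell\alpha_{j-1}^h/\beta_{j-1}^h\big).
\end{align*}
We have $\dv\lambda=\sum_{i=1}^\ell(q_i-p_i)$ and $\dv z=\sum_{j=1}^k(0_j-\infty_j)$.
\item[\rm(d)] There is a unique meromorphic vector $v$ on $\cR$ with $\Phi v=\lambda v$ and $v_1=1$. Extend it by $v_{j+k}=zv_j$. There are divisors $\cD_j=\cD_{j+k}$, each consisting of one point on every bounded oval, such that
\begin{equation}\label{divf}
\dv(v_{j+1}/v_j)=\cD_{j+1}-\cD_j+0_j-\infty_{j+1},\qquad j\in\Z .
\end{equation}
\end{enumerate}
\end{proposition}

This is a version of the spectral theory in \cite{KO06,KOS06,F15,BCdT23,BB23}. We give an independent proof, since we need the exact multiplicities in every degenerate case. The essential point is that, by (d), the eigenvector has only $\g+k-1$ poles. For other matrices with a singular curve this may fail. For instance, $\left(\begin{smallmatrix}0&1\\ z(z+1)^2&0\end{smallmatrix}\right)$ has $\g=0$, while its eigenvector $(1,\lambda)^t$ has a triple pole.

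We write $E(z)$ for the matrix with columns $v(z^{(1)}),\dots,v(z^{(k)})$, and
\[
\Pi=\frac{\adj(\lambda I_k-\Phi)}{\Tr\adj(\lambda I_k-\Phi)}
\]
for the spectral projection, so that $\Pi_{ij}(z^{(r)})=E_{ir}(z)(E^{-1})_{rj}(z)$.

A tilde marks the objects that belong to the weights with second index shifted by $kN$. Since $\wt\Phi=W^{-1}\Phi W$, the surface $\cR$ and the points $0_j,\infty_j$ are unchanged, and
\begin{equation}\label{defw}
W\wt v=w\,v
\end{equation}
for a meromorphic function $w$ on $\cR$. If $\ell$ divides $kN$, then all tildes can be dropped and $w=\lambda^{kN/\ell}$.

\subsection{The $k\times\ell$-periodic Aztec diamond}

Our main result is the following.

\begin{theorem}\label{thm:main}
For all $k\ge2$, $\ell,N\ge1$ and all positive weights, $P_N$ and $\wh P_N$ exist uniquely, the products $P_NW$ and $W\wh P_N$ are polynomials, and for $z\in\C\setminus\R$,
\begin{align}
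P_N(z)&=C_N\,E_{-\omega_N}(z)\,G_N(z)\,E^{-1}(z),\label{PN}\\
\wh P_N(z)&=\wt E(z)\,G_N(z)\,\wt E_{\omega_N}^{-1}(z)\,\wh C_N.\label{hatPN}
\end{align}
The constant matrices $C_N$ and $\wh C_N$ are lower triangular and invertible, with entries
\begin{align}
(C_N)_{ij}&=-\sum_{p:\,z(p)=\infty}\Res_p\ \Pi_{ij}\,\chi_j(\,\cdot\,;-\omega_N)\,\frac{z^{N-1}dz}{g_N},\label{CN}\\
(\wh C_N)_{ij}&=-\sum_{p:\,z(p)=\infty}\Res_p\ \wt\psi_i(\,\cdot\,;\omega_N)\,\wt\Pi_{ij}\,\frac{z^{N-1}dz}{g_N}.\label{hatCN}
\end{align}
The vector $\omega_N\in\R^\g/\Z^\g$ and the functions $g_N$, $G_N$, $\psi_j$, $\chi_j$, $E_\omega$ are given in Definitions \ref{def:G} and \ref{def:E}.
\end{theorem}

The factors have the following meaning. The matrix $G_N$ is diagonal with entries $g_N(z^{(r)})$, where $g_N$ is a ratio of products of prime forms with divisor $\sum_{i=1}^{kN}p_i-N\sum_{j=1}^k\infty_j$. The vector $\omega_N$ is the Abel image of this divisor. The functions $\psi_j$ and $\chi_j$ are ratios of Riemann theta functions of $\cR$. They modify $E$ and $E^{-1}$ entry by entry:
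\begin{equation}\label{hadamard}
(E_\omega)_{jr}=\psi_j(z^{(r)};\omega)\,E_{jr},\qquad
(E_\omega^{-1})_{rj}=(E^{-1})_{rj}\,\chi_j(z^{(r)};\omega).
\end{equation}
The first identity is a definition and the second is Lemma \ref{lem:inverse}. If $\gamma_1^h,\dots,\gamma_k^h$ are distinct, the poles in \eqref{CN} are simple and
\[
(C_N)_{ij}=\sum_{s=1}^k\Pi_{ij}(\infty_s)\,\chi_j(\infty_s;-\omega_N)\,\frac{z^N}{g_N}(\infty_s).
\]

\begin{remark}
For $k=\ell=2$ and $\g=1$, the divisors $\cD_1,\cD_2$ are the points $p^*,p^{**}$ of \cite{KP25}, and \eqref{PN}, \eqref{hatPN} reduce to \cite[Theorem 2.6]{KP25}. For a singular curve only the theta function of the normalization $\cR$ appears. In particular $E_\omega=E$ whenever $\g=0$.
\end{remark}

\subsection{MVOPs of lower degree}

Since $P_NW$ and $W\wh P_N$ are polynomials, \eqref{ortho} does not determine $P_n$ and $\wh P_n$ for $n>N$. So only the degrees $n<N$ remain. Put
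\[
V(z)=\frac{\wt E_{\omega_N}(z)\,\diag(1,0,\dots,0)\,E_{-\omega_N}^{-1}(z)}{g_N(z^{(1)})^2\,w(z^{(1)})}.
\]
This function is meromorphic near $(0,\infty)$, with poles only at the $\beta_i^v$. Let $V_a(z)$ be the sum of the principal parts of $z^aV(z)$ at these points. Let $\mathsf H_m$ be the block Hankel matrix whose block $(a,b)$, $0\le a,b<m$, is the sum of the residues of $z^{a+b}V(z)$.

\begin{theorem}\label{thm:lower}
For $1\le m\le N$ the matrix $\mathsf H_m$ is invertible, the polynomials $P_{N-m}$ and $\wh P_{N-m}$ exist uniquely, and
\begin{align*}
P_{N-m}(z)&=C_N\Big(\sum_{a=0}^{m-1}(\mathsf H_m^{-1})_{m-1,a}\,V_a(z)\Big)E_{-\omega_N}(z)G_N(z)E^{-1}(z),\\
\wh P_{N-m}(z)&=\wt E(z)G_N(z)\wt E^{-1}_{\omega_N}(z)\Big(\sum_{a=0}^{m-1}V_a(z)\,(\mathsf H_m^{-1})_{a,m-1}\Big)\wh C_N .
\end{align*}
\end{theorem}

The case $m=1$ corresponds to \cite[Proposition 2.3(c)]{KP25}. The general case is a matrix relative of the duality for discrete orthogonal polynomials in \cite{Bo02}.

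\subsection{Asymptotics and zeros}

Let $M_N$ be the matrix with entries $g_N\,\psi_i(\,\cdot\,;-\omega_N)\,\Pi_{ij}$. It is single-valued and meromorphic on $\cR$. We write $\Bal(\mu;\Delta)$ for the balayage of $\mu$ onto $\Delta$ in the Riemann sphere.

\begin{theorem}\label{thm:asymp}
Fix positive weights and let $N\to\infty$.
\begin{enumerate}
\item[\rm(a)] For each compact subset of $\C\setminus\Delta_{k-1}$ there is $c>0$ such that, uniformly on it,
\[
P_N(z)=C_N\Big(M_N(z^{(k)})+O\big(e^{-cN}|g_N(z^{(k)})|\big)\Big).
\]
On compact subsets of the interior of $\Delta_{k-1}$ the same holds with $M_N(z^{(k)})$ replaced by twice the real part of its boundary value.
\item[\rm(b)] Put $\mu_0=\frac k\ell\sum_{i=1}^\ell\delta_{\beta_i^v}$ and $\mu_k=0$. There are unique finite measures $\mu_s$ on $\Delta_s$ such that
\begin{equation}\label{bal}
2\mu_s=\Bal(\mu_{s-1}+\mu_{s+1};\Delta_s),\qquad 1\le s<k,
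\end{equation}
and $\mu_s$ is positive with mass $k-s$.
\item[\rm(c)] Give each zero the mass $1/N$. Then the zeros of every entry of $P_N$ converge weakly to $\mu_{k-1}$. The zeros of the leading principal minor of order $r$, $1\le r\le k$, converge weakly to $\mu_{k-r}$.
\end{enumerate}
\end{theorem}

The equations \eqref{bal} are the equilibrium conditions of a Nikishin system. Measures of this kind also describe zeros of minors in \cite{DL12}. We do not study the asymptotics of the lower degrees here.

\section{Proof of Proposition \ref{prop:curve}}\label{sec:curve}

\subsection{Preliminaries}

We identify a column vector $a$ with the sequence given by $a_{j+k}=za_j$, so that $(Sa)_j=a_{j-1}$. Then $a=\phi_mb$ means
\begin{equation}\label{steps}
a_j=\begin{cases}\gamma_{j,i}b_j+\alpha_{j-1,i}b_{j-1},& m=2i-1,\\
b_j+\beta_{j-1,i}a_{j-1},& m=2i.\end{cases}
\end{equation}
A vector is called positive if all its entries are. We use four elementary facts.
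\begin{enumerate}
\item[(F1)] The matrices $\phi_{2i-1}$ and $\phi_{2i}^{-1}$ are analytic for $z\ne0$, with determinants $\gamma_i^v-(-1)^k\alpha_i^v/z$ and $1-\beta_i^v/z$. The kernel of $\phi_{2i}^{-1}$ at $z=\beta_i^v$ is spanned by a positive vector. For $z>0$, both $\phi_{2i-1}$ and $(z-\beta_i^v)\phi_{2i}=z\sum_{n=0}^{k-1}(S\diag\vec\beta_i)^n$ map positive vectors to positive vectors.
\item[(F2)] The substitution $a_j\mapsto(-1)^ja_j$, $z\mapsto(-1)^kz$ changes $S$ into $-S$. Up to positive diagonal factors, it turns the inverse of a transfer matrix of either type into one of the other type.
\item[(F3)] The product $\phi_{2i-1}\phi_{2i}$ is analytic and invertible at $\infty$ and at $0$. At $\infty$ it is lower triangular with diagonal entries $\gamma_{j,i}$. At $0$ it is upper triangular with diagonal entries $-\alpha_{j-1,i}/\beta_{j-1,i}$. Indeed, it equals
\[
\big(\diag(\gamma_{j,i})_jS^{-1}+\diag(\alpha_{j-1,i})_j\big)\big(S^{-1}-\diag(\beta_{j-1,i})_j\big)^{-1},
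\]
and $S^{-1}$ is a polynomial that is strictly upper triangular at $0$.
\item[(F4)] Shifting the first index of the weights by $s$ conjugates $\Phi$ by a power of $S$ and shifts its eigenvectors by $s$.
\end{enumerate}

The coefficient of $z^{-1}$ in the expansion of $\Tr\Phi$ at $\infty$ is positive. Hence some irreducible factor of $\det(\lambda I_k-\Phi)$ has a non-constant root $\lambda$. Until irreducibility is proved, $\cR$ denotes the Riemann surface of this factor, and $v\not\equiv0$ is any meromorphic solution of $\Phi v=\lambda v$ on $\cR$. Define vectors $v^m$, $m\in\Z$, by
\[
v^0=v,\qquad v^{m-1}=\phi_mv^m,\qquad\text{so that}\quad v^{m+2\ell}=\lambda^{-1}v^m .
\]
For a meromorphic vector $a$ we put $\ord_pa=\min_{1\le j\le k}\ord_pa_j$, which defines $\dv a$. The \emph{direction} of $a$ at $p$ is the value of $t^{-\ord_pa}a$ at $p$, up to a scalar, where $t$ is a local coordinate vanishing at $p$.

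\subsection{Lemmas on the ratios of consecutive entries}

\begin{lemma}\label{lem:signs}
No entry $v_j^m$ vanishes identically. The functions $f_j^m=v_{j+1}^m/v_j^m$ take values in $(0,\infty)$ at the poles of $\lambda$, and in $(-\infty,0)$ at its zeros. In particular they are non-constant.
\end{lemma}

\begin{proof}
Let $p$ be a pole of $\lambda$. Then $z(p)\ne0,\infty$ by (F3), and $\ord_pv^m>\ord_pv^{m-1}$ for some $m$. So $\phi_m$ has a pole, which means $m=2i$ and $z(p)=\beta_i^v>0$. The direction of $v^{m-1}$ lies in the kernel of $\phi_m^{-1}$ and is therefore positive. By (F1) so are the directions of $v^{m-2},v^{m-3},\dots$, and by periodicity those of all the vectors. For the zeros of $\lambda$ apply (F2).
\end{proof}

Note that $f_j^m$ is periodic in both indices and that $f_1^m\cdots f_k^m=z$.

\begin{lemma}\label{lem:orient}
The sets $\cR^\pm=\{p: f_j^m(p)\in\C,\ \pm\Im f_j^m(p)>0\}$ do not depend on $j$ and $m$.
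\end{lemma}

\begin{proof}
Let $\angle(s,s')\in[0,\pi]$ be the angle between two nonzero complex numbers. We say that $s'$ is \emph{between} $s$ and $s''$ if $s,s''$ are linearly independent over $\R$ and $s'$ is a combination of them with positive coefficients. The pairs $(s,s')$, $(s',s'')$, $(s,s'')$ then have the same orientation. For pairwise independent numbers, $s'$ is between $s$ and $s''$ if and only if equality holds in $\angle(s,s'')\le\angle(s,s')+\angle(s',s'')$.

Consider a point where $z$, $\lambda$ and all $v_j^m$ are finite and nonzero, and all $f_j^m$ are non-real. Such points are dense by Lemma \ref{lem:signs}. Put $T(a)=\sum_j\angle(a_{j-1},a_j)$, where sums run over one period. Let $a=v^{m-1}$ and $b=v^m$. If $m$ is odd, then $a_j$ is between $b_{j-1}$ and $b_j$ by \eqref{steps}, so
\[
T(a)\le\sum_j\big(\angle(a_j,b_j)+\angle(b_j,a_{j+1})\big)=T(b).
\]
If $m$ is even, then $a_j$ is between $a_{j-1}$ and $b_j$, so
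\[
T(a)+\sum_j\angle(a_j,b_j)=\sum_j\angle(a_{j-1},b_j)\le\sum_j\angle(a_{j-1},b_{j-1})+T(b).
\]
Thus $T(v^{m-1})\le T(v^m)$ for all $m$. Since $T(v^m)$ is periodic in $m$, every triangle inequality that we used is an equality.

For odd $m$ it follows that $b_j$ is between $a_j$ and $a_{j+1}$. Hence the pairs
\[
(b_{j-1},b_j),\quad(a_j,b_j),\quad(a_j,a_{j+1}),\quad(b_j,a_{j+1}),\quad(b_j,b_{j+1})
\]
have the same orientation. For even $m$ it follows that $b_{j-1}$ is between $a_{j-1}$ and $b_j$, and the same holds for
\[
(a_{j-2},a_{j-1}),\quad(a_{j-1},b_{j-1}),\quad(b_{j-1},b_j),\quad(a_{j-1},b_j),\quad(a_{j-1},a_j).
\]
So all $\Im f_j^m$ have the same sign on a dense set. If one of them is positive at an arbitrary point $p$, then all are non-negative near $p$, and hence positive at $p$ by the open mapping theorem.
\end{proof}

\begin{lemma}\label{lem:strip}
The polynomial $\det(\lambda I_k-\Phi)$ is irreducible. Complex conjugation induces an involution $\sigma$ of $\cR$ that interchanges $\cR^+$ and $\cR^-$ and fixes the remaining set $\cR^0$. The function $\zeta=\sum_{j=1}^k\Log f_j^m$ does not depend on $m$. It maps $\cR^+$ conformally onto the strip $0<\Im\zeta<k\pi$ with finitely many slits removed. The slits are non-degenerate segments or half-lines on the lines $\Im\zeta=r\pi$, $1\le r<k$.
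\end{lemma}

\begin{proof}
The set $\cR^0$ is the preimage of $\R\cup\{\infty\}$ under any $f_j^m$, so it is non-empty and has no isolated points. At all but finitely many of its points, $z$ and $v/v_1$ are real, and hence so is $\lambda$. The chosen irreducible factor, taken monic in $\lambda$, thus has infinitely many zeros in common with its conjugate, and so it is real. Therefore $\sigma$ is defined and fixes $\cR^0$. By the identity theorem $f_j^m\circ\sigma=\overline{f_j^m}$, so $\sigma$ interchanges $\cR^\pm$. The fixed set of an antiholomorphic involution consists of finitely many analytic circles, and its complement has at most two components. Hence $\cR^+$ is connected.

On $\cR^+$ the function $\zeta$ is a branch of $\log z$. Its imaginary part lies in $(0,k\pi)$ and equals $T(v^m)$ on a dense set, so it does not depend on $m$. By Lemma \ref{lem:signs} it approaches both $0$ and $k\pi$. Thus the sets
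\[
\cR_r^+=\{(r-1)\pi<\Im\zeta<r\pi\},\qquad 1\le r\le k,
\]
are non-empty. Together with their conjugates they partition $z^{-1}(\C\setminus\R)$ into $2k$ open sets, $k$ over each half-plane. Each of them is mapped properly onto its half-plane. As $\deg z\le k$, we get $\deg z=k$, which is the irreducibility, and each of these maps is bijective.

So $\zeta$ maps $\cR_r^+$ bijectively onto its substrip. Being an open map, $\zeta$ is then injective on all of $\cR^+$. The boundary of its image consists of the boundary values of $\zeta$ on the finitely many components of $\cR^0\setminus z^{-1}\{0,\infty\}$. On each of these $\Im\zeta$ is a constant multiple of $\pi$, and $\Re\zeta$ is non-constant. No slit is a full line, since $\cR^+$ is connected.
\end{proof}

Thus $\cR$ is the double of the slit strip. There are $\g$ bounded slits, which give the bounded ovals. The rest of the boundary gives the unbounded oval. It passes in turn through the points over $0$, the lower edge $\Im\zeta=0$, the points over $\infty$, and the upper edge $\Im\zeta=k\pi$. On each edge $z$ is injective and is a local coordinate.

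Sheet $r$ is formed by $\cR_r^+$ and $\sigma\cR_r^+$. We let $\Delta_r$ be the closure in the Riemann sphere of $z(\cR^+\cap\{\Im\zeta=r\pi\})$. The tips of the slits are simple branch points of $z$, and all other branch points lie over $0$ or $\infty$. Sheets $r$ and $r+1$ share their point over $z_0\in\{0,\infty\}$ precisely when $z_0\in\Delta_r$, that is, when no half-infinite slit separates them there.

We call a meromorphic function on $\cR$ a \emph{Herglotz function} if it maps $\cR^+$ and $\cR^-$ into the upper and lower half-plane, respectively. Since $\cR^0$ is smooth, such a function is unramified on $\cR^0$. So its zeros and poles are simple, and it maps each oval onto $\R\cup\{\infty\}$ as a covering.

Every $f_j^m$ is a Herglotz function. Its argument tends to $0$ at the lower edge, and it would change sign at a zero or pole. Together with the definition of $\zeta$ this shows, for each $m$,
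\begin{equation}\label{edge}
p\text{ lies on the lower edge}\iff f_j^m(p)\in(0,\infty)\text{ for all }j .
\end{equation}
The same holds for the upper edge, with $(-\infty,0)$.

\subsection{Proof of Proposition \ref{prop:curve}, parts (a), (b), (c)}

Let $p_i$ be the point of the lower edge over $\beta_i^v$, and $q_i$ the point of the upper edge over $(-1)^k\alpha_i^v/\gamma_i^v$.

\begin{lemma}\label{lem:divv}
We have $\dv v^{2i}=\dv v^{2i-2}+p_i-q_i$. Consequently $\dv\lambda=\sum_{i=1}^\ell(q_i-p_i)$.
\end{lemma}

\begin{proof}
Over $0$ and $\infty$ the orders agree by (F3). Elsewhere $\ord_pv^{2i}\ge\ord_pv^{2i-1}$. Strict inequality forces $z(p)=\beta_i^v$ and a positive direction of $v^{2i-1}$, so $p=p_i$ by \eqref{edge}. At $p_i$ the direction of $v^{2i}$ is positive by \eqref{edge}. It is not annihilated by $(z-\beta_i^v)\phi_{2i}$, so the two orders differ by exactly one. Likewise, by (F2), $\ord_pv^{2i-2}-\ord_pv^{2i-1}$ is one at $q_i$ and zero at all other points with $z\ne0,\infty$.
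\end{proof}

The count of zeros in the next proof is the one used in \cite{Kr13,BB23}.

\begin{lemma}\label{lem:mono}
Let $D=\sum_{i=1}^\ell(q_i-p_i)$ or $D=\ell\sum_{j=1}^k\infty'_j-k\sum_{i=1}^\ell p_i$, where $\sum_j\infty'_j$ is the pole divisor of $z$. Let $h$ be a real function, harmonic off the support of $D$, with $h-n\log|t|$ bounded near each point of multiplicity $n$ in $D$. Then $H=2\partial h/(dz/z)$ is a Herglotz function. Moreover
\[
h(z^{(r)})-h(z^{(r+1)})\ge0,\qquad z\in\C\cup\{\infty\},
\]
with equality precisely on $\Delta_r$. At $\infty$ the difference is understood as a limit.
\end{lemma}

\begin{proof}
The function $h\circ\sigma-h$ is harmonic on $\cR$ and vanishes on $\cR^0$, so $h\circ\sigma=h$. For $a\in\R$ put $h_a=h-a\log|z|$. The differential $2\partial h_a=(H-a)\,dz/z$ equals $dh_a$ along $\cR^0$. It has some number $n$ of simple poles, all on the unbounded oval, and $2\g-2+n$ zeros.

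On the four groups of points (over $0$, the $p_i$, over $\infty$, the $q_i$) its residues have the signs of $(-a,-1,a,1)$ for the first $D$, and of $(-a,-1,\ell+a,0)$ for the second. So the sign changes exactly twice around the oval. The function $h_a$ has a critical point between consecutive poles of equal sign, and at least two on each bounded oval. This accounts for all zeros. Hence $H$ takes no real value on $\cR^+$, where it is holomorphic. Near $p_1$ it behaves like a negative multiple of $1/(\zeta-\zeta(p_1))$, so $\Im H>0$ on $\cR^+$. By symmetry $H$ is a Herglotz function.

With $\zeta=x+iy$ we have $H=\partial_xh-i\partial_yh$, so $\partial_yh<0$ in the slit strip. Along a slit $H=\partial_xh$ is strictly increasing on the upper bank and strictly decreasing on the lower bank. The value of $h$ on the lower bank minus that on the upper bank is thus strictly concave in $x$. It vanishes at the tips and has a finite limit at an infinite end. So it is positive along the slit, and so is any such limit. This proves the inequality on $(-1)^r[0,\infty]$.

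For other $z$, by symmetry, the difference equals $h(x+i(r\pi-y))-h(x+i(r\pi+y))$ for some $0<y\le\pi$, with one-sided limits if $y=\pi$. It is positive because $h$ strictly decreases along this vertical segment and can only jump downwards.
\end{proof}

\begin{proof}[Proof of parts (a), (b), (c)]
Part (a) follows from Lemmas \ref{lem:strip} and \ref{lem:divv}. For (b) apply Lemma \ref{lem:mono} to $h=\log|\lambda|$. By (b), $\lambda$ takes different values at different points over $\infty$, and likewise over $0$. These values, counted with ramification, are the eigenvalues of $\Phi(\infty)$ and $\Phi(0)$. So (c) follows from (F3) and Lemma \ref{lem:divv}.
\end{proof}

The Herglotz function $d\log\lambda/d\log z$ has only simple zeros. Therefore
\begin{equation}\label{dlambda}
d\lambda\neq0\quad\text{at the points }\infty_j .
\end{equation}

\subsection{Proof of Proposition \ref{prop:curve}(d)}

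By irreducibility the eigenvector is unique up to a scalar function. From now on $v_1=1$ and $f_j=v_{j+1}/v_j$.

\begin{lemma}\label{lem:degree}
The divisor $-\dv v$ has degree $\g+k-1$.
\end{lemma}

\begin{proof}
Fix $z_0\in\C\cup\{\infty\}$. At a point $p$ over $z_0$ with ramification index $\nu=\nu_p$, choose $t$ with $t^\nu=z-z_0$, or $t^\nu=1/z$ if $z_0=\infty$. Write $v=t^{-n_p}\hat v$ with $\hat v(p)$ finite and nonzero. Let $J_p$ consist of the first $\nu$ Taylor coefficients of $\hat v$. We claim that the $k$ vectors in the families $J_p$, $z(p)=z_0$, are linearly independent.

\emph{Step 1: each $J_p$ is independent.} This is clear if $\nu=1$. At the tip of a slit $\nu=2$ and $dz=0$. Choose $j$ with $\hat v_j(p)\ne0$. If $\hat v'(p)$ were proportional to $\hat v(p)$, then $df_j(p)=0$, which is impossible for a Herglotz function.

Now let $z_0\in\{0,\infty\}$. The orders of $v_j$ and $v_{j+1}$ at $p$ differ by at most one, and those of $v_1$ and $v_{k+1}=zv_1$ differ by $\nu$. So each of the orders $0,1,\dots,\nu-1$ occurs among $\hat v_1,\dots,\hat v_k$, and $J_p$ is independent.

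\emph{Step 2: $B=(\Phi-cI_k)^{-1}$ is analytic at $z_0$ for some $c\in\C$.} This needs proof only if $z_0$ is a zero of $b(z)=\prod_{i=1}^\ell(z-\beta_i^v)$. By Jacobi's formula for the minors of an inverse, each minor of $\phi_{2i}$ has at most a simple pole at $\beta_i^v$. By the Cauchy--Binet formula, $b$ times any minor of $\Phi$ is analytic at $z_0$. Hence so is $b\adj(\Phi-cI_k)$. By Lemma \ref{lem:divv},
\[
b(z)\det(\Phi(z)-cI_k)=b(z)\prod_{r=1}^k\big(\lambda(z^{(r)})-c\big)
\]
is nonzero at $z_0$ for all but finitely many $c$.

\emph{Step 3: proof of the claim.} We have $B(z_0)\hat v=(\lambda-c)^{-1}\hat v+O(t^\nu)$. So $J_p$ lies in the generalized eigenspace of $B(z_0)$ for the eigenvalue $(\lambda(p)-c)^{-1}$. It therefore suffices to consider points with a common value of $\lambda$. By part (b), two different points over $z_0$ can have the same value only if $z_0$ is interior to some $\Delta_r$ and they form the pair $p\in\cR^+$, $\sigma p\in\cR^-$ joining sheets $r$ and $r+1$. These points are unramified, and $f_1(p)\ne f_1(\sigma p)$. So $\hat v(p)$ and $\hat v(\sigma p)$ are independent.

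\emph{Step 4.} The function $(\det E)^2$ is rational in $z$. Up to scalar factors, the columns of $E$ that belong to $p$ are $t^{-n_p}\hat v(\epsilon t)$ with $\epsilon^\nu=1$. A discrete Fourier transform turns them into $t^{s-n_p}(\hat v^{(s)}(p)+O(t^\nu))$, $0\le s<\nu$. By the claim, $(\det E)^2$ has the exact order $\sum_{z(p)=z_0}(\nu_p-1-2n_p)$ at $z_0$. These orders add up to zero, and the Riemann--Hurwitz formula gives $2\sum_pn_p=2\g-2+2k$.
\end{proof}

\begin{proof}[Proof of part (d)]
Since $\Phi(\infty)$ is lower triangular, at each point over $\infty$ we have
\begin{equation}\label{atinfty}
(\lambda-\gamma_1^h)\,\hat v_1=O(z^{-1}),\qquad(\lambda-\gamma_1^h)(\lambda-\gamma_2^h)\,\hat v_2=O(z^{-1}).
\end{equation}
Here $\hat v_1=t^{n_p}$. By \eqref{dlambda} and part (c), the first relation gives $-\dv v\ge\infty_2+\dots+\infty_k$. Also, the Herglotz function $v_2=f_1$ has a pole on each bounded oval. Lemma \ref{lem:degree} leaves no room for more, so
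\begin{equation}\label{divv}
-\dv v=\cD_1+\infty_2+\dots+\infty_k,
\end{equation}
where $\cD_1$ has one point on each bounded oval.

By \eqref{divv} and the second relation in \eqref{atinfty}, the only possible pole of $f_1$ on the unbounded oval is $\infty_2$. So $f_1$ has the pole divisor $\cD_1+\infty_2$. By (F4), each $f_j$ has a pole divisor $\cD_j+\infty_{j+1}$ of the same kind, and $\cD_j$ is the pole divisor of the vector $(v_j,\dots,v_{j+k-1})/v_j$ over $\C$.

Thus $f_j$ has degree one on each oval, and so it has exactly one zero on each. The function $z/f_j=v_{j+k}/v_{j+1}$ has no poles over $\C$ outside $\cD_{j+1}$. Hence the zeros of $f_j$ on the bounded ovals form $\cD_{j+1}$. Let $s_j$ be its zero on the unbounded oval. From $z=f_1\cdots f_k$ we get $\sum_js_j=\sum_j0_j$, so $z(s_j)=0$. The last row of $\Phi v=\lambda v$ reads
\[
\lambda=\Phi_{kk}+\sum_{i=1}^{k-1}z^{-1}\Phi_{ki}\,f_kf_{k+1}\cdots f_{k+i-1}.
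\]
By (F3) the sum vanishes at $s_k$. So $\lambda(s_k)=\Phi_{kk}(0)$, that is, $s_k=0_k$. By (F4), $s_j=0_j$ for all $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries}

\subsubsection{Theta function of $\cR$}

We take the bounded ovals as the cycles $\mathbf a_1,\dots,\mathbf a_\g$. The cycles $\mathbf b_i$ are the doubles of disjoint arcs in $\cR^+$ from the unbounded oval to $\mathbf a_i$, oriented to give a canonical basis. The normalized holomorphic differentials are real along the ovals, and the period matrix $\tau$ is purely imaginary.

Let $\cA$ be the Abel map with base point $0_1$. On $\cR'=\cR\setminus\bigcup_i\mathbf a_i$ it is well defined modulo $\Z^\g$. It is real on the unbounded oval, and its boundary values on $\mathbf a_i$ lie in $\R^\g\pm\frac12\tau e_i$. The theta function
\[
\vartheta(x)=\sum_{n\in\Z^\g}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot x}
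\]
is even and $\Z^\g$-periodic, and $\vartheta(x+\tau e_j)=e^{-\pi i\tau_{jj}-2\pi ix_j}\vartheta(x)$. If $\g=0$, then $\vartheta=1$.

By Riemann's theorems \cite[Chapter VI]{FK92} there is a vector $K$ with the following properties, where equalities hold in the Jacobian.
\begin{itemize}
\item If $p\mapsto\vartheta(\cA(p)-d)$ is not identically zero, then its zero divisor $\cD(d)$ is the only effective divisor $\cD$ of degree $\g$ with $\cA(\cD)+K=d$.
\item $\vartheta(\cA(\mathcal E)+K)=0$ for every effective divisor $\mathcal E$ of degree $\g-1$.
\item A divisor of degree $2\g-2$ is canonical if and only if its Abel image is $-2K$.
\end{itemize}
The next lemma is well known, see \cite{BCdT23}.

\begin{lemma}\label{lem:theta}
We have $\vartheta>0$ on $\R^\g$. The map $d\mapsto\cD(d)$ is a bijection from $\R^\g/\Z^\g$ onto the divisors that consist of one point on each bounded oval.
\end{lemma}

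\begin{proof}
Positivity follows by Poisson summation. So for real $d$, the function $\vartheta(\cA(p)-d)$ does not vanish on the unbounded oval. For real $x$, the expression $e^{\pi ix_j}\vartheta(x+\frac12\tau e_j)$ is real and changes sign under $x\mapsto x+e_j$. This gives a zero on each $\mathbf a_j$, and there are only $\g$ zeros. Moving these points along their ovals changes the Abel image by a real vector. So every such divisor occurs, for exactly one $d$.
\end{proof}

A multivalued meromorphic function on $\cR$ has \emph{character} $\omega\in\R^\g/\Z^\g$ if it is unchanged along each $\mathbf a_j$ and is multiplied by $e^{2\pi i\omega_j}$ along $\mathbf b_j$. We always use its single-valued branch on $\cR'$.

\subsubsection{Matrix-valued function $G_N$}

\begin{definition}\label{def:G}
Let $\Omega_N$ be the differential with simple poles, residue divisor $\sum_{i=1}^{kN}p_i-N\sum_{j=1}^k\infty_j$, and zero $\mathbf a$-periods. We put
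\[
g_N(p)=\exp\int_{0_1}^p\Omega_N,\qquad
\omega_N=\sum_{i=1}^{kN}\cA(p_i)-N\sum_{j=1}^k\cA(\infty_j)\in\R^\g/\Z^\g,
\]
and $G_N(z)=\diag\big(g_N(z^{(1)}),\dots,g_N(z^{(k)})\big)$.
\end{definition}

In terms of the prime form $\mathsf E$, the function $g_N(p)$ is a constant multiple of $\prod_{i=1}^{kN}\mathsf E(p,p_i)/\prod_{j=1}^k\mathsf E(p,\infty_j)^N$. By the bilinear relations it has character $\omega_N$. From \eqref{defw} we have $\wt v=w\,v^{2kN}$. So Lemma \ref{lem:divv} and \eqref{divv}, applied to $v$ and $\wt v$, give
\begin{equation}\label{divgw}
\dv(g_Nw)=\cD_1-\wt\cD_1+\sum_{i=1}^{kN}q_i-N\sum_{j=1}^k\infty_j .
\end{equation}

\subsubsection{Matrix-valued function $E_\omega$}

By Lemma \ref{lem:theta} we have $\cD_j=\cD(d_j)$ with $d_j\in\R^\g/\Z^\g$. Define the real vectors
\[
t_j=\cA(\infty_j)-d_j,\qquad d_j^*=\cA(0_j)+t_j .
\]
Abel's theorem and \eqref{divf} give $d_{j+1}=d_j+\cA(\infty_{j+1})-\cA(0_j)$, so that $t_{j+1}=\cA(0_j)-d_j$.

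\begin{definition}\label{def:E}
For $\omega\in\R^\g/\Z^\g$ and $j\in\Z$ we put
\begin{align*}
\psi_j(p;\omega)&=\frac{\vartheta(\cA(p)-d_j-\omega)}{\vartheta(\cA(p)-d_j)},\\
\chi_j(p;\omega)&=\frac{\vartheta(t_j)\,\vartheta(t_{j+1})}{\vartheta(t_j-\omega)\,\vartheta(t_{j+1}-\omega)}\,
\frac{\vartheta(\cA(p)-d_j^*+\omega)}{\vartheta(\cA(p)-d_j^*)} .
\end{align*}
Let $v_{\omega,j}=v_j\psi_j(\,\cdot\,;\omega)$ and $v_\omega=(v_{\omega,1},\dots,v_{\omega,k})^t$. Then $E_\omega(z)$ is the matrix with columns $v_\omega(z^{(1)}),\dots,v_\omega(z^{(k)})$.
\end{definition}

The functions $\psi_j$ and $\chi_j$ have characters $\omega$ and $-\omega$, and their product is $1$ at $0_j$. Also $v_{\omega,j+k}=zv_{\omega,j}$.

\subsection{Auxiliary lemmas}

For $n\ge0$ let $\cL_n(\omega)$ be the space of functions $F$ of character $\omega$ with
\[
\dv F\ge-\cD_1+\infty_1-(\infty_1+\dots+\infty_n).
\]

\begin{lemma}\label{lem:basis}
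The functions $v_{\omega,1},\dots,v_{\omega,n}$ form a basis of $\cL_n(\omega)$. Hence every function of character $\omega$ whose poles over $\C$ are bounded by $\cD_1$ equals $y(z)v_\omega$ for a unique polynomial row vector $y$.
\end{lemma}

\begin{proof}
Suppose $0\ne F\in\cL_0(\omega)$. Then $\dv(F/\psi_1)+\cD(d_1+\omega)$ is effective, contains $\infty_1$, and is linearly equivalent to $\cD(d_1+\omega)$. This contradicts the uniqueness in Riemann's theorem, so $\cL_0(\omega)=0$. The dimension grows by at most one from $\cL_{j-1}(\omega)$ to $\cL_j(\omega)$. By \eqref{divf},
\begin{equation}\label{divvomega}
\dv v_{\omega,j}=\cD(d_j+\omega)-\cD_1+\sum_{s=1}^{j-1}(0_s-\infty_{s+1}),\qquad j\ge1 .
\end{equation}
Since $\cD(d_j+\omega)$ lies on the bounded ovals, $v_{\omega,j}\in\cL_j(\omega)\setminus\cL_{j-1}(\omega)$.
\end{proof}

The divisor $\cD_j+\cD(d_j^*)-0_j-\infty_j$ has Abel image $-2K$. Let $\rho_j$ be the differential with this divisor and with residue $1$ at $0_j$. Put
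\[
u_{\omega,j}=\chi_j(\,\cdot\,;\omega)\,\rho_j/v_j .
\]
This differential has poles only over $0$ and $\infty$. The products $v_{\omega,i}u_{\omega,j}$ are single-valued. For all real $\omega,\omega'$ and all $i,j\in\Z$, \eqref{divf} gives
\begin{equation}\label{divvu}
\dv(v_{\omega,i}u_{\omega',j})\ge\begin{cases}
-\infty_j-\dots-\infty_i,& i>j,\\
-0_j-\infty_j,& i=j,\\
-0_i-\dots-0_j,& i<j .\end{cases}
\end{equation}

\begin{lemma}\label{lem:inverse}
For $z\in\C\setminus\R$ the matrix $E_\omega(z)$ is invertible, with
\[
(E_\omega^{-1})_{rj}(z)=\frac{u_{\omega,j}}{dz/z}(z^{(r)}).
\]
In particular the second identity in \eqref{hadamard} holds.
\end{lemma}

\begin{proof}
The sum of the residues of $v_{\omega,i}u_{\omega,j}$ over $z=0$ is $\delta_{ij}$. For $i\ge j$ this follows from \eqref{divvu} and the normalizations. For $i<j$ it follows from \eqref{divvu} and the residue theorem.

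The trace of a holomorphic differential under $z$ is holomorphic. Hence, for $1\le i,j\le k$,
\[
\sum_{r=1}^k\frac{v_{\omega,i}u_{\omega,j}}{dz/z}(z^{(r)})
\]
is a Laurent polynomial in $z$. Its coefficient of $z^{-n}$ is the sum of the residues of $v_{\omega,i+kn}u_{\omega,j}$ over $0$, which is $\delta_{i+kn,j}$. So the Laurent polynomial equals $\delta_{ij}$. Comparison with $\omega=0$ gives \eqref{hadamard}.
\end{proof}

The last lemma is the non-intersecting path argument of \cite{DK21}.

\begin{lemma}\label{lem:hankel}
For $1\le n\le N$ the block matrix $\big(\frac1{2\pi i}\oint_\Gamma Wz^{a+b}dz\big)_{a,b=0}^{n-1}$ is invertible. Hence $P_n$ and $\wh P_n$ exist uniquely.
\end{lemma}

\begin{proof}
By (F3), $W$ has no pole at $0$. If $W=\sum_{s\ge0}W_sz^{-s}$ near $\infty$, the blocks are therefore $W_{a+b+1}$. Up to the order of the columns, the matrix is the submatrix of the infinite block Toeplitz matrix $(W_{a-b})$ with rows $1,\dots,kn$ and columns $1-kn,\dots,0$.

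This Toeplitz matrix is the product of the lower triangular Toeplitz matrices of $\phi_1,\dots,\phi_{2kN}$. For odd $m$ the factor is bidiagonal with positive entries on both diagonals. For even $m$ it is conjugate, by a positive diagonal matrix, to the triangular matrix of ones. So all minors of the factors are non-negative. The Cauchy--Binet expansion of our minor has a positive term, in which $kn$ of the $kN$ bidiagonal factors shift the index interval by one and all other factors leave it fixed.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For $1\le j\le k$ the function $g_Nv_{-\omega_N,j}$ has character $0$. By \eqref{divvomega} it lies in $\cL_{kN+j}(0)\setminus\cL_{kN+j-1}(0)$. So Lemma \ref{lem:basis} gives a matrix polynomial $X$ with
\[
X(z)\,v=g_N\,v_{-\omega_N},\qquad\text{that is,}\qquad X=E_{-\omega_N}G_NE^{-1}.
\]
It has degree $N$, and its leading coefficient is lower triangular and invertible. By \eqref{defw},
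\[
XW\wt v=g_Nw\,v_{-\omega_N}.
\]
By \eqref{divgw} and \eqref{divvomega}, the poles of the right-hand side over $\C$ are bounded by $\wt\cD_1$. Lemma \ref{lem:basis} for the shifted weights shows that it equals $Y\wt v$ with a matrix polynomial $Y$. As $\wt E$ is invertible, $XW=Y$.

Likewise $g_N\wt v_j\in\wt\cL_{kN+j}(\omega_N)\setminus\wt\cL_{kN+j-1}(\omega_N)$. So there is a matrix polynomial $\wh X$ of degree $N$, with invertible lower triangular leading coefficient, such that
\[
\wh X(z)\,\wt v_{\omega_N}=g_N\,\wt v,\qquad\text{that is,}\qquad\wh X=\wt EG_N\wt E_{\omega_N}^{-1}.
\]
The vector $W\wh X\wt v_{\omega_N}=g_Nw\,v$ has character $\omega_N$, and its poles over $\C$ are bounded by $\wt\cD_1$. Hence $W\wh X$ is a polynomial too.

Let $C_N$ and $\wh C_N$ be the inverses of the two leading coefficients. Then $C_NX$ and $\wh X\wh C_N$ are monic and satisfy \eqref{ortho} by Cauchy's theorem. By Lemma \ref{lem:hankel} they are $P_N$ and $\wh P_N$. Finally, $C_N$ and $\wh C_N$ are the coefficients of $z^{-N}$ in $X^{-1}$ and $\wh X^{-1}$ at $\infty$. By \eqref{hadamard},
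\begin{equation}\label{Xinv}
(X^{-1})_{ij}=\sum_{r=1}^k\frac{\Pi_{ij}\,\chi_j(\,\cdot\,;-\omega_N)}{g_N}(z^{(r)}),\quad
(\wh X^{-1})_{ij}=\sum_{r=1}^k\frac{\wt\psi_i(\,\cdot\,;\omega_N)\,\wt\Pi_{ij}}{g_N}(z^{(r)}).
\end{equation}
Multiplying by $z^{N-1}dz$ and taking residues over $\infty$ gives \eqref{CN} and \eqref{hatCN}.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:asymp}}\label{sec:rest}

We keep the polynomials $X$ and $\wh X$ of the last proof.

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Existence and uniqueness are contained in Lemma \ref{lem:hankel}. For $z>0$ the point $z^{(1)}$ lies on the lower edge. There $\wt v_\omega$ and $u_{\omega,j}/dz$ are analytic, and $g_Nw$ is analytic and nonzero by \eqref{divgw}. So $V$ is meromorphic near $(0,\infty)$ as stated. With $J=\diag(1,0,\dots,0)$ and $W=E\diag(w(z^{(r)}))_r\wt E^{-1}$ we find
\[
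VX=\frac{\wt E_{\omega_N}JE^{-1}}{(g_Nw)(z^{(1)})},\qquad
VXW=\frac{\wt E_{\omega_N}J\wt E^{-1}}{g_N(z^{(1)})}.
\]
The first product is analytic at each $\beta_i^v$. The second is the term $r=1$ of $\wh X^{-1}$ in \eqref{Xinv}. The sum of the other terms is analytic at $\beta_i^v$, by \eqref{divvu} and Lemma \ref{lem:inverse}, since it comes from the trace of a holomorphic differential. Moreover $\wh X^{-1}$ has no poles other than the $\beta_i^v$. To see this, multiply $\wh X^{-1}\wt v=\wt v_{\omega_N}/g_N$ by $\prod_{i=1}^{kN}(z-\beta_i^v)$ and apply Lemma \ref{lem:basis}.

Given row vectors $\pi_0,\dots,\pi_{m-1}$, put $\pi(z)=\sum_a\pi_az^a$ and $y=\sum_a\pi_aV_aX$. Near $\beta_i^v$ we have $y=\pi VX+AX$ with $A$ analytic. Since $XW$ is a polynomial, it follows that
\begin{equation}\label{ypoly}
y\quad\text{and}\quad yW-\pi\wh X^{-1}\quad\text{are polynomials.}
\end{equation}
As $\pi\wh X^{-1}=O(z^{m-1-N})$ at $\infty$, this gives
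\begin{equation}\label{yortho}
\oint_\Gamma yWz^j\,dz=0,\qquad 0\le j<N-m .
\end{equation}
For $0\le b<m$, the coefficient of $z^{-b-1}$ in $\sum_a\pi_aV_a$ at $\infty$ is $\sum_a\pi_a(\mathsf H_m)_{a,b}$.

Suppose $(\pi_0,\dots,\pi_{m-1})\mathsf H_m=0$. Then $\deg y<N-m$, so $y=0$ by \eqref{yortho} and Lemma \ref{lem:hankel}. By \eqref{ypoly}, $\pi\wh X^{-1}$ is then a polynomial that vanishes at $\infty$, so $\pi=0$. Thus $\mathsf H_m$ is invertible.

Now take for $\pi_a$ the rows of $C_N(\mathsf H_m^{-1})_{m-1,a}$. The resulting rows $y$ form the matrix $C_N(z^{-m}I_k+O(z^{-m-1}))X$. It is a monic polynomial of degree $N-m$, and it equals $P_{N-m}$ by \eqref{yortho}. The proof for $\wh P_{N-m}$ is the same with columns, using that $\wh XV$ is analytic at the $\beta_i^v$ and that $W\wh XV$ is the term $r=1$ of $X^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:asymp}}

\begin{proof}
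The modulus $|g_N|$ is single-valued on $\cR$, and $g_{N+\ell}=g_Ng_\ell$. Put $h_r(z)=\frac1\ell\log|g_\ell(z^{(r)})|$. Lemma \ref{lem:mono} for $h=-\log|g_\ell|$ gives
\begin{equation}\label{order}
h_r\le h_{r+1},\quad\text{with equality precisely on }\Delta_r .
\end{equation}

(a) We have $X(z)=\sum_rM_N(z^{(r)})$ with
\[
(M_N)_{ij}=g_N\,\frac{v_{-\omega_N,i}\,u_{0,j}}{dz/z}.
\]
Fix $z_0$. Let $s=k-1$ if $z_0\notin\Delta_{k-1}$, and $s=k-2$ if $z_0$ is interior to $\Delta_{k-1}$. In the second case the terms $r=k-1$ and $r=k$ are complex conjugates on the real line. So in both cases we must estimate $\sum_{r\le s}M_N(z^{(r)})$, and we may assume $s\ge1$.

This sum is analytic near $z_0$. For $z_0\ne0$ this follows from \eqref{divvu}, because $z_0\notin\Delta_s$. If $z_0=0$, then $s=k-1$ and the point over $0$ on sheet $k$ occurs only once among $0_1,\dots,0_k$. So $M_N(z^{(k)})$ is analytic at $0$ by \eqref{divvu}, and hence so is the sum.

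By \eqref{order} there is a small closed disc around $z_0$ on which $\max h_s<\min h_k$. We choose it so that its boundary avoids $0$ and the branch points. On the boundary $M_N/g_N$ is bounded uniformly in $N$, since $\R^\g/\Z^\g$ is compact. The maximum principle gives the estimate on the disc, and (a) follows by compactness.

(b) Put $U_s=h_{s+1}+\dots+h_k$ for $0\le s\le k$. Then $U_k=0$, and $U_0=\frac k\ell\sum_{i=1}^\ell\log|z-\beta_i^v|$ up to a constant. Let $1\le s<k$. By \eqref{order}, $U_s$ is the maximum of all sums of $k-s$ of the $h_r$. So it is subharmonic away from the branch points, and by continuity on all of $\C$. It is harmonic off $\Delta_s$, and $U_s=(k-s)\log|z|+O(1)$ at $\infty$. Its Riesz measure $\mu_s$ is therefore a positive measure on $\Delta_s$ of mass $k-s$.

The function $2U_s-U_{s-1}-U_{s+1}=h_{s+1}-h_s$ is continuous on the sphere, with values in $[0,\infty]$, and vanishes on $\Delta_s$. It is thus the Green potential of $\mu_{s-1}+\mu_{s+1}$ in the complement of $\Delta_s$, which gives \eqref{bal}. For two solutions, the total variations $n_s$ of the differences satisfy $2n_s\le n_{s-1}+n_{s+1}$ and $n_0=n_k=0$. Hence all $n_s$ vanish.

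(c) We first show that a minor of $E_\omega(z)$ with consecutive rows is nonzero for all large non-real $z$. By (F4) it suffices to take the rows $1,\dots,r$. If the minor with column set $I$ vanishes, then by Lemma \ref{lem:basis} some $0\ne F\in\cL_r(\omega)$ vanishes at the points $z^{(s)}$, $s\in I$. Thus
\[
\dv(F/\psi_1)=\mathcal E+\sum_{s\in I}z^{(s)}-\cD(d_1+\omega)-\sum_{j=2}^r\infty_j,
\]
with $\mathcal E$ effective of degree $\g-1$. This is impossible for $\g=0$. For $\g\ge1$ it gives
\[
\vartheta\Big(d_1+\omega+\sum_{j=2}^r\cA(\infty_j)-\sum_{s\in I}\cA(z^{(s)})\Big)=0 .
\]
As $z\to\infty$ the argument approaches $\R^\g$, which contradicts Lemma \ref{lem:theta}.

Now let $F_N$ be an entry of $P_N$, in which case $r=1$, or its leading principal minor of order $r$. After division by a nonzero constant, \eqref{PN} and the Cauchy--Binet formula give
\[
F_N(z)=\sum_{|I|=r}a_I(z;\xi_N)\prod_{s\in I}g_N(z^{(s)}),\qquad z\in\C\setminus\R .
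\]
Here $\xi_N$ lies in a compact parameter space, and $a_I$ is analytic in $z$ and continuous in $(z,\xi)$. Let $I_0=\{k-r+1,\dots,k\}$. For no $\xi$ does $a_{I_0}(\,\cdot\,;\xi)$ vanish identically in a half-plane:
\begin{itemize}
\item For the entry $(i,j)$ we take $\xi_N=(-\omega_N,c_N)$, where $c_N$ is row $i$ of $C_N$ scaled to unit length. For $\xi=(\omega,c)$ we have $a_{I_0}=c\,v_\omega(z^{(k)})\,(E^{-1})_{kj}(z)$. Both factors are nontrivial, by Lemmas \ref{lem:basis} and \ref{lem:inverse} and the connectedness of $\cR$.
\item For the minor, the triangular matrix $C_N$ contributes only a constant, and we take $\xi_N=-\omega_N$. Then $a_{I_0}$ is a minor of $E_\xi$ with rows $1,\dots,r$ times a minor of $E^{-1}$ with columns $1,\dots,r$. By Jacobi's formula the latter is $\pm1/\det E$ times a minor of $E$ with rows $r+1,\dots,k$. Both are nonzero for large $z$.
\end{itemize}

Take a subsequence along which $\xi_N\to\xi$. By \eqref{order}, $\frac1N\log|F_N|\to U_{k-r}$ at every non-real point where $a_{I_0}(z;\xi)\ne0$, hence almost everywhere. These subharmonic functions are locally uniformly bounded above, by the maximum principle on large circles. So the convergence holds in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{H90}, and their Riesz measures converge vaguely to $\mu_{k-r}$. These are the normalized zero counting measures. Their masses are at most $r$, and $\mu_{k-r}$ has mass $r$, so the convergence is weak. The limit does not depend on the subsequence, which completes the proof.
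\end{proof}

\end{document}
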